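\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\trans}{^\top}
\newcommand{\perio}{\mathrm{per}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\proof}{\noindent\textbf{Proof.\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The $1$-vertex transfer matrix and channel capacity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Friedland, Lundow and Markstr\"om bounded the spectral radius of the
    $1$-vertex transfer matrix of a symmetric isotropic two-dimensional
    code in terms of the standard and periodic transfer matrices, and
    showed that its logarithm tends to the capacity along odd widths.
    A short self-contained proof of their theorem is given.  A power of
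    the $1$-vertex matrix counts the walks that lead from a column of
    colours to a shift of that column, and a column is adjacent to its
    shifts.  All three bounds, and the limit, follow by adding or
    deleting the last step of a walk.
    \\[\baselineskip] 2020 Mathematics Subject Classification:
    05A16, 37B51, 82B20, 94A17
    \\[\baselineskip] Keywords and phrases: Channel capacity, transfer
    matrices, helical boundary conditions, graph homomorphisms.
\end{abstract}

\section{Introduction}
When data are stored on a surface, the medium may forbid certain symbols
from being written next to each other.  The capacity of the resulting
channel is the exponential growth rate of the number of permitted
arrays.  It is seldom known exactly, and is usually approximated by
means of transfer matrices which build an array row by row
\cite{CW,Fr,FP}.  A much sparser matrix is obtained by winding the
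lattice into a helix and adding a single site in each step, a device
which goes back to the work of Kramers and Wannier on the Ising model
\cite{KW}.

Friedland, Lundow and Markstr\"om \cite{FLM} introduced this $1$-vertex
transfer matrix for constrained codes.  Their main theorem says that for
symmetric isotropic constraints it recovers the capacity.  Their proof
compares colourings of the helix with those of a strip and of two
cylinders, by three separate constructions.  It then invokes a bound on
the capacity by even cylinders from \cite{FP}, of the type found by
Calkin and Wilf \cite{CW}.  We know of no other proof of the theorem.
Later work on symmetric constraints includes the convergence results of
Borgs, Chayes, Kahn and Lov\'asz for cylinders and tori
\cite[\S5]{BCKL} and the entropy bounds of Bui for cubes \cite{Bui}.

In this paper we derive the whole theorem from one bijection, obtained
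by reading a colouring of the helix column by column.  The proof uses
only Gelfand's formula for the spectral radius and the fact that a real
symmetric matrix has real eigenvalues.

The ingredients have been used before.  Counting an array by both rows
and columns, and bounding an eigenvalue by the trace of an even power,
are taken from \cite{CW}.  The adjacency of a column to its shifts
appears in the work of Chandgotia and Marcus on mixing
\cite[proof of Proposition~3.1]{CM}.  Expressing a twisted boundary
condition by a shift is common in statistical mechanics.  Our
contribution is to combine these into a single short argument.

\subsection{Mathematical preliminaries}
Let $\Delta$ be an undirected graph on $k$ vertices, called colours.
Loops are permitted, isolated vertices are not, and $a\sim b$ means that
the colours $a$ and $b$ are adjacent.  A word
$\phi=\phi(1)\cdots\phi(n)$ is \emph{allowable} if
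$\phi(i)\sim\phi(i+1)$ for all $i<n$.  A \emph{shift} of $\phi$ is an
allowable word $\psi$ of the same length with $\psi(i)=\phi(i+1)$ for
all $i<n$.

We consider three $(0,1)$ matrices, indexed by allowable words of
length $n$.
\begin{itemize}
    \item The \emph{standard} transfer matrix $T_n$ has a $1$ in
    position $(\phi,\psi)$ when $\phi(i)\sim\psi(i)$ for all $i$.  It is
    symmetric.
    \item The \emph{periodic} transfer matrix $T_{n,\perio}$ is the
    principal submatrix of $T_n$ on the words with $\phi(n)\sim\phi(1)$.
    \item The \emph{$1$-vertex} transfer matrix $S_n$, $n\ge2$, has a
    $1$ in position $(\phi,\psi)$ when $\psi$ is a shift of $\phi$ and
    $\phi(1)\sim\psi(n)$.
\end{itemize}
In \cite{FLM} they are written $T_{n,2}$, $T_{n,2,\perio}$ and
$S_{n,2}$.

Let $\rho$ denote the spectral radius and $\1$ the all-ones vector.  An
empty matrix has $\rho=0$, and $\log0=-\infty$.  If $A$ is any
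nonnegative square matrix, then $\1\trans A^m\1$ is the entrywise
$\ell^1$ norm of $A^m$, so Gelfand's formula reads
\begin{equation}\label{gelfand}
    \lim_{m\to\infty}(\1\trans A^m\1)^{1/m}=\rho(A).
\end{equation}

The \emph{capacity}, or entropy, is
\begin{equation}\label{defh}
    h_2(\Delta)=\lim_{n\to\infty}\frac{\log\rho(T_n)}{n}.
\end{equation}
(The limit exists by subadditivity, as $T_{m+n}$ is a principal
submatrix of $T_m\otimes T_n$.)  The theorem of \cite{FLM} consists of
the inequalities
\begin{equation}\label{bounds}
    \rho(T_{n-1,\perio})\le\rho(S_n)^n\le
    \min\bigl(\rho(T_n),\,\rho(T_{n+1,\perio})\bigr),\qquad n\ge2,
\end{equation}
stated there in logarithmic form, and the limit
\begin{equation}\label{limit}
    \lim_{m\to\infty}\log\rho(S_{2m+1})=h_2(\Delta).
\end{equation}

\subsection{Overview}
The complete proof of (\ref{bounds}) and (\ref{limit}) is in \S2.  The
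other two sections are supplements.  In \S3 we determine what happens
for even widths.  In \S4 we apply the same bijection to nonsymmetric
constraints with a friendly colour.

\section{The isotropic symmetric case}
\begin{theo}[{\cite[Theorem 2.1]{FLM}}]\label{main}
    The inequalities (\ref{bounds}) and the limit (\ref{limit}) hold for
    every finite undirected graph $\Delta$, possibly with loops, in
    which each vertex has a neighbour.
\end{theo}
\proof Let $n,q\ge2$, and let $G$ be the undirected graph with adjacency
matrix $T_q$.  We write its vertices as columns of height $q$.  A column
$\phi$ has between $1$ and $k$ shifts, one for each neighbour of
$\phi(q)$.  \emph{Every shift $\psi$ of $\phi$ is adjacent to $\phi$ in
$G$}, because $\phi(j)\sim\phi(j+1)=\psi(j)$ for $j<q$ and
$\phi(q)=\psi(q-1)\sim\psi(q)$.

Call a walk in $G$ \emph{helical} if it has $n$ steps and ends at a
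shift of its first vertex.  We claim that the number of helical walks is
\[
    Z_q=\1\trans S_n^{(q-1)n+1}\1 .
\]
Each step of $S_n$ appends one letter to a word, so $Z_q$ counts the
words $x_1\cdots x_{qn+1}$ in which any two letters at distance $1$ or
$n$ are adjacent in $\Delta$.  Write a word of this length in $q$ rows,
repeating the last letter of each row at the start of the next:
\begin{equation}\label{array}
    \begin{array}{lllll}
	x_1          & x_2          & \cdots & x_n    & x_{n+1}\\
	x_{n+1}      & x_{n+2}      & \cdots & x_{2n} & x_{2n+1}\\
	\;\vdots     & \;\vdots     &        & \;\vdots & \;\vdots\\
	x_{(q-1)n+1} & x_{(q-1)n+2} & \cdots & x_{qn} & x_{qn+1}
    \end{array}
\end{equation}
The condition at distance $n$ says that the columns are vertices of $G$.
The condition at distance $1$ says that they form a walk.  The
repetition of letters says that the last column is a shift of the first.
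This is a bijection, and the claim follows.

Now add or delete the last step of a walk.
\begin{itemize}
    \item A closed walk of $n-1$ steps extends to a helical walk: step
    to a shift.
    \item A helical walk extends to a closed walk of $n+1$ steps: step
    back to the start.
    \item A helical walk is determined by its first $n-1$ steps and one
    of at most $k$ shifts.
\end{itemize}
Distinct walks have distinct extensions.  Hence
\begin{equation}\label{key}
    \tr T_q^{n-1}\le Z_q\le
    \min\bigl(k\,\1\trans T_q^{n-1}\1,\;\tr T_q^{n+1}\bigr).
\end{equation}

The colourings of a rectangle or a cylinder with $m\ge1$ columns and $q$
rows can be counted by columns or by rows, which gives
\begin{equation}\label{rows}
    \1\trans T_q^{m-1}\1=\1\trans T_m^{q-1}\1,\qquad
    \tr T_q^{m}=\1\trans T_{m,\perio}^{q-1}\1 .
\end{equation}
Take $q$th roots in (\ref{key}) and let $q\to\infty$.  By (\ref{rows})
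and (\ref{gelfand}) the result is (\ref{bounds}).

If $n$ is odd, then $Z_q\ge\tr T_q^{n-1}\ge\rho(T_q)^{n-1}$, since the
eigenvalues of $T_q$ are real.  The same passage to the limit, now with
(\ref{defh}), gives the left half of
\[
    \frac{n-1}{n}\,h_2(\Delta)\le\log\rho(S_n)\le\frac{\log\rho(T_n)}{n},
\]
and the right half is part of (\ref{bounds}).  Both ends tend to
$h_2(\Delta)$, which proves (\ref{limit}). \qed

\subsection{Comparison with the original proof}
Written out site by site, the two extensions above are essentially the
maps of \cite{FLM} between the helix and the cylinders.  Treating a
column as a single vertex simplifies the argument in two ways.  First,
the colouring conditions of the helix are examined once, in
(\ref{array}), instead of in three constructions, and one chain
(\ref{key}) yields all the bounds.  Second, the left side of (\ref{key})
is already the trace of a power of the matrix which defines the
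capacity.  So the cylinder bound quoted in \cite{FLM} is no longer a
separate input, and the proof of the limit (\ref{limit}) does not
involve the periodic transfer matrix at all.

\section{The case of even width}
The restriction to odd widths in (\ref{limit}) cannot simply be dropped.
A nonzero entry of $S_n$ gives a closed walk of $n+1$ steps in $\Delta$,
so $S_n=0$ when $\Delta$ is bipartite and $n$ is even.  In particular,
the remark in \cite[\S4]{FLM} that the full sequence converges to the
capacity for undirected graphs needs a hypothesis.  For connected graphs
this is the only obstruction, just as for cylinders and tori
\cite[\S5]{BCKL}.

\begin{theo}\label{even}
    If $\Delta$ is connected and not bipartite, then
    $\lim_{n\to\infty}\log\rho(S_n)=h_2(\Delta)$.
\end{theo}
\proof Fix $q\ge2$.  Any two colours are joined in $\Delta$ by walks of
all large lengths.  So for any vertices $\phi,\psi$ of $G$ there are
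allowable words of all large lengths which begin with $\phi$ and end
with $\psi$.  As in \cite{CM}, the successive blocks of $q$ letters of
such a word form a walk in $G$, each being a shift of the one before.
Thus $T_q$ is primitive, and $\tr T_q^m/\rho(T_q)^m\to1$ as $m\to\infty$
by the Perron--Frobenius theorem.

The matrix $T_{n-1,\perio}$ is symmetric and has order at most
$k^{n-1}$.  Hence (\ref{rows}) and (\ref{bounds}) give
\[
    \tr T_q^{n-1}=\1\trans T_{n-1,\perio}^{q-1}\1
    \le k^{n-1}\rho(T_{n-1,\perio})^{q-1}
    \le k^{n-1}\rho(S_n)^{n(q-1)} .
\]
Taking $n$th roots and letting $n\to\infty$, we obtain
\[
    \liminf_{n\to\infty}\log\rho(S_n)\ge\frac{\log\rho(T_q)-\log k}{q-1}.
\]
The right side tends to $h_2(\Delta)$ as $q\to\infty$.  The matching
upper bound follows from $\rho(S_n)^n\le\rho(T_n)$. \qed

For an arbitrary $\Delta$ the matrix $S_n$ is block diagonal, with one
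block for each component.  Therefore $\log\rho(S_{2m})$ tends to the
largest capacity of a nonbipartite component, and equals $-\infty$ if
there is none.

\section{The case of a friendly colour}
Let horizontal and vertical neighbours be constrained by two digraphs
$\Gamma_1$ and $\Gamma_2$ on the $k$ colours.  Define $R_n$ and $P_n$ in
the same way as $T_n$ and $S_n$, using $\Gamma_1$ to decide which words
are allowable and $\Gamma_2$ for the pairs $(\phi(i),\psi(i))$ and
$(\phi(1),\psi(n))$.  The capacity is
$\lim_{n\to\infty}\frac1n\log\rho(R_n)$.  A colour is \emph{friendly} if
in both digraphs it has arcs to and from every colour, itself included.

\begin{theo}[{\cite[Theorem 4.1]{FLM}}]
    If some colour is friendly, then
    $\rho(R_{n-1})\le\rho(P_n)^n\le\rho(R_n)$ for $n\ge2$.  Consequently
    $\log\rho(P_n)$ tends to the capacity.
\end{theo}
\proof Let $G$ be the digraph on the $\Gamma_2$-allowable columns of
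height $q\ge2$, with an arc from $\phi$ to $\psi$ when every pair
$(\phi(j),\psi(j))$ is an arc of $\Gamma_1$.  Counting by rows, $G$ has
$\1\trans R_m^{q-1}\1$ walks of $m-1$ steps.  The bijection
(\ref{array}) used no symmetry, so $G$ has $\1\trans P_n^{(q-1)n+1}\1$
helical walks.

We now pad with the friendly colour, as in \cite{FLM}.  The constant
column of that colour is a shift of itself, so placing it at both ends
of a walk of $n-2$ steps produces a helical walk.  As before, a helical
walk is determined by its first $n-1$ steps and one of at most $k$
shifts.  Hence
\[
    \1\trans R_{n-1}^{q-1}\1\le\1\trans P_n^{(q-1)n+1}\1\le
    k\,\1\trans R_n^{q-1}\1 .
\]
Take $q$th roots and apply (\ref{gelfand}). \qed

\end{document}
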